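\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,float}
\usepackage[text={15cm,23cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\title{On $q$-Markov numbers and weighted snake graphs.\\
A proof by cutting and folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans, Jouteur, Morier-Genoud and Ovsienko showed that each $q$-deformed Markov number
is the weighted count of perfect matchings of a snake graph.
Their argument passes through the traces and the entries of $q$-deformed Cohn matrices.
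We give a short proof that uses no matrices.
We cut the snake at a corner and fold one part onto the other,
which shows directly that the matchings obey the $q$-Markov recurrence.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

The {\it Markov numbers} $1,2,5,13,29,\ldots$ are the entries of the positive integer solutions of
$$
a^2+b^2+c^2=3abc.
$$
All these solutions are reached from $(1,1,1)$ by permuting the entries and replacing $c$ with $3ab-c$.
The process forms a binary tree, and comparison with the Farey tree attaches a Markov number $m^t$
to each rational $t\in[0,1]$; see~\cite{Aig,Reu}.

In the $q$-deformation of~\cite{Kog,EJMO}, the number $3$ becomes
$$
K:=q^{-1}[3]_q=q+1+q^{-1}.
$$
The replacements $c\mapsto Kab-c$, started again from $(1,1,1)$, produce solutions of
\begin{equation}
\label{qMarEq}
a^2+b^2+c^2=Kabc+(q-1)(q^{-1}-1).
\end{equation}
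Their entries are the {\it $q$-Markov numbers} $m^t_q\in\mathbb{Z}[q^{\pm1}]$.
For instance, $2_q=q+q^{-1}$ and $5_q=q^2+q+1+q^{-1}+q^{-2}$.

The integer $m^t$ counts the perfect matchings of a snake graph $\G_t$; see~\cite{IMPV,Pro,Aig}.
Following~\cite{EJMO}, give the edges on the southern border of $\G_t$ the weights $q,q^{-1},q,\ldots$
from left to right, and those on the western border the weights $q^{-1},q,q^{-1},\ldots$ from the bottom up.
The remaining edges get weight~$1$; see Figure~\ref{SnakeFig}.
The weight of a set of edges is the product of their weights,
and $\mu^t(q)$ denotes the total weight of the perfect matchings of~$\G_t$.
Our purpose is to give a simple proof of the main result of Evans, Jouteur, Morier-Genoud and Ovsienko.

\begin{thm}[{\cite[Thm.~3]{EJMO}}]
\label{MainThm}
For every rational $t\in[0,1]$, one has $m^t_q=\mu^t(q)$.
\end{thm}

\begin{figure}[H]
\centering
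\begin{tikzpicture}[scale=0.85]
\foreach \x/\y in {0/0,2/0,4/0,4/2,6/2,8/2}
  {\fill[gray!20] (\x,\y) rectangle +(1,1);}
\foreach \x/\y in {0/0,1/0,2/0,3/0,4/0,4/1,4/2,5/2,6/2,7/2,8/2}
  {\draw (\x,\y) rectangle +(1,1);}
\foreach \x/\y in {0/0,2/0,4/0,6/2,8/2}
  {\draw[line width=2pt,red] (\x,\y) -- node[below]{$q$} +(1,0);}
\foreach \x/\y in {1/0,3/0,5/2,7/2}
  {\draw[line width=2pt,blue] (\x,\y) -- node[below]{$q^{-1}$} +(1,0);}
\draw[line width=2pt,blue] (0,0) -- node[left]{$q^{-1}$} (0,1);
\draw[line width=2pt,red] (4,1) -- node[left]{$q$} (4,2);
\draw[line width=2pt,blue] (4,2) -- node[left]{$q^{-1}$} (4,3);
\node at (4.5,2.5) {$Q$};
\end{tikzpicture}
\caption{The snake $\G_{2/5}$ of the Markov number $194=3\cdot13\cdot5-1$.
Deleting the vertices of the corner $Q$ leaves the snakes of $13$ and $5$.}
\label{SnakeFig}
\end{figure}

The idea is easiest to state for $q=1$.
Cut the snake of $3ab-c$ at a corner into the snakes of $a$ and $b$.
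A pair of matchings of the two parts accounts for $3$, $3$, $4$ or $2$ matchings of the whole,
according to the edges it uses next to the cut.
Folding one part onto the other shows that the pairs counted twice outnumber
the pairs counted four times by exactly~$c$.
The total is therefore $3ab-c$.
With weights, the multiplicities become $K$, $K$, $K+q^2$ and $K-q$, and the same cancellation takes place.

A few comments on earlier work are in order.
The proof in~\cite{EJMO}, modelled on~\cite[Thm.~7.12]{Aig}, is the only previous proof of Theorem~\ref{MainThm} that we know.
It constructs $q$-deformed Cohn matrices and computes their traces by an induction on the tree.
A second induction relates the traces to a combination of two entries,
and a transfer matrix computation with four kinds of pieces identifies this combination with $\mu^t(q)$.
All of these steps are replaced here by one local count and one involution.
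Related matching models, for $q$-rationals and for band graphs, are developed in~\cite{Ovs,AL,KL}.

Superimposing two matchings and exchanging edges along a component is a classical device.
It underlies Kuo's condensation~\cite{Kuo}, and switching matchings on an overlap is the basis of the
snake graph calculus of \c{C}anak\c{c}\i{} and Schiffler~\cite{CS1}.
The closest relatives of our argument come from that calculus:
for $q=1$ the number $3m^t$ is obtained from a band graph in~\cite{CS2},
and a skein relation involving a circular poset gives a recurrence for generalized Markov numbers in~\cite{BH}.
Our contribution is to read the factor $K$ off a single corner,
and to see that one such exchange disposes of the remainder, weights included.
No result of these papers is used.

Section~\ref{CompSec} fixes the definitions and records their elementary consequences.
The proof occupies Section~\ref{ProofSec}, and Section~\ref{FurtherSec} contains two closing remarks.

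%%%%%%%%%%%%%%%%%%%%
\section{A compendium on words and snakes}\label{CompSec}
%%%%%%%%%%%%%%%%%%%%

For the sake of symmetry we let $t$ range over all rationals in $[0,\infty]$, with $\infty=\frac10$.

\subsection{The $q$-Markov tree}

Fractions $t=\frac ks<t'=\frac{k'}{s'}$ are {\it neighbours} if $k's-ks'=1$.
Their {\it mediant} is $r=t\oplus t':=\frac{k+k'}{s+s'}$.
The Farey tree starts from the pair $(\frac01,\frac10)$ and passes from $(t,t')$ to $(r,t')$ and to $(t,r)$.
Each positive rational occurs in it exactly once as a mediant.
In these terms, the $q$-Markov numbers are defined by
$m_q^{0/1}=m_q^{1/0}=1$, $m_q^{1/1}=K-1=q+q^{-1}$, and
\begin{align}
m_q^{r\oplus t'}&=K\,m_q^{r}\,m_q^{t'}-m_q^{t},\label{RecR}\\
m_q^{t\oplus r}&=K\,m_q^{r}\,m_q^{t}-m_q^{t'}.\label{RecL}
\end{align}
The triple $(1,1,1)$ solves~\eqref{qMarEq}, and each step replaces a root of this quadratic equation by the other root.
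So $(m_q^t,m_q^r,m_q^{t'})$ is indeed a solution of~\eqref{qMarEq} that reduces to $(m^t,m^r,m^{t'})$ at $q=1$.

\subsection{Christoffel words}

Let $0<t=\frac ks<\infty$ be in lowest terms.
Walk along the open segment from $(0,0)$ to $(s,k)$, writing $X$ at each vertical grid line and $Y$ at each horizontal one.
Call the result $\pi_t$.
The {\it Christoffel word} $w_t:=X\pi_tY$ spells the highest lattice path from $(0,0)$ to $(s,k)$
that does not rise above the segment.
Put also $w_{0/1}=X$ and $w_{1/0}=Y$.
We need three standard facts; see~\cite{Reu}.
\begin{enumerate}
\item[(a)] The word $\pi_t$ is a palindrome.
\item[(b)] The word $\pi_{1/t}$ is obtained from $\pi_t$ by interchanging $X$ and $Y$.
\item[(c)] If $t<t'$ are neighbours, then $w_{t\oplus t'}=w_tw_{t'}$.
\end{enumerate}
For (a), apply the half-turn about the midpoint of the segment.
For (b), reflect in the line $y=x$.
For (c), the segments of $t$ and $t'$, placed end to end, form with that of $t\oplus t'$ a triangle of area $\frac12$,
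which contains no lattice point other than its vertices.

\subsection{Snake graphs and their weights}\label{SnakeSub}

Any word $w=X\pi Y$ in the letters $X,Y$ defines a snake graph $\G(w)$.
Begin with the box $[0,1]^2$ and read $\pi$, adding two unit boxes to the right for each $X$ and two on top for each $Y$.
Weight the edges as in the introduction, and let $\mu(w)$ be the total weight of the perfect matchings,
from now on simply called {\it matchings}.
The graphs $\G(X)$ and $\G(Y)$ are empty, so $\mu(X)=\mu(Y)=1$.
The graph of Theorem~\ref{MainThm} is $\G_t=\G(w_t)$
(in~\cite{EJMO} it is drawn with boxes of side $\frac12$), and $\mu^t(q)=\mu(w_t)$.

Call the first, third, fifth, \dots\ boxes {\it tiles}; they are shaded in Figure~\ref{SnakeFig}.
The tiles partition the vertices, and two consecutive tiles are joined by a {\it bridge} of two parallel edges.
There is an even number of vertices on either side of a bridge, so a matching contains both of its edges or neither.

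Edges of weight $q$ are called {\it red}, and edges of weight $q^{-1}$ {\it blue}.
Each tile, taken with the bridge leading to it, carries one edge of each colour:
\begin{center}
\begin{tabular}{l|l|l}
&red edge&blue edge\\ \hline
first tile&south side&west side\\
tile added by $X$&south side&lower edge of the bridge\\
tile added by $Y$&left edge of the bridge&west side
\end{tabular}
\end{center}

Only consecutive boxes share a side, so every cycle of $\G(w)$ is the boundary of a run of consecutive boxes.
Taking every other edge splits a cycle into two {\it halves}.
The following observation is a form of the familiar link between weights and enclosed area; compare~\cite{Ovs,AL}.

\begin{lem}
\label{CycleLem}
Let $C$ be a cycle of $\G(w)$ enclosing $k$ boxes.

(i) One half of $C$, the {\rm red half}, contains all red edges of $C$, and the other, the {\rm blue half}, all its blue edges.
If $C$ passes through the south-west or the north-east corner of the snake, its horizontal edge at that corner is in the red half.

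(ii) The weight of the red half divided by that of the blue half is $q^{k+1}$ if $C$ encloses the first box, and $q^k$ otherwise.
\end{lem}

\begin{proof}
Orient $C$ counterclockwise, and take as the red half the edges that start at a vertex with even sum of coordinates.
By the table, a red edge starts at the south-west corner of a tile, and a blue edge ends at one.
Such corners are even.
The two extreme corners of the snake are even too, and $C$ leaves them horizontally.
This gives (i).
For (ii), the first box has two coloured sides, every other box has one, and all of them lie on the border of the snake.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{ProofSec}
%%%%%%%%%%%%%%%%%%%%

\subsection{The recurrence for matchings}

Theorem~\ref{MainThm} will follow at once from the next statement.

\begin{prop}
\label{MainProp}
Let $u$ be $X$ or any word $X\pi Y$.
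Let $v$ be $Y$ or a word $X\alpha Y$ with $\alpha$ a palindrome. Then
$$
\mu(uvv)=K\,\mu(uv)\,\mu(v)-\mu(u).
$$
\end{prop}

A matching of $\G(uv)$ covers the north-east corner of this snake by either the north or the east side of the last tile.
Let $N$ and $E$ be the total weights of the matchings of these two kinds.
Likewise, let $S$ and $W$ be the total weights of the matchings of $\G(v)$ that contain the south side,
respectively the west side, of the first tile.
If $v=Y$, put $S=1$ and $W=0$. Thus
$$
\mu(uv)=N+E,\qquad\qquad \mu(v)=S+W.
$$
Proposition~\ref{MainProp} is obtained by substituting Lemma~\ref{FoldLem} into Lemma~\ref{CutLem}.

\subsection{Cutting}

\begin{lem}
\label{CutLem}
One has $\mu(uvv)=K\,\mu(uv)\,\mu(v)-q\,(ES-q\,NW)$.
\end{lem}

\begin{proof}
If $v\neq Y$, the snake $\G(uvv)$ consists of $\G(uv)$, a vertical bridge, a tile $Q$, a horizontal bridge,
and a copy of $\G(v)$; see Figure~\ref{SnakeFig}.
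In this copy the west side of the first tile has weight $1$ instead of $q^{-1}$, which turns $W$ into $qW$.
The two bridges share a vertex, so a matching uses at most one of them.
The total weights in the three cases are as follows, the middle factor coming from $Q$ and the bridges:
$$
\begin{array}{ll}
\text{neither bridge:}&(N+E)\cdot(1+q^{-1})\cdot(S+qW),\\[3pt]
\text{the vertical bridge and the north side of $Q$:}&N\cdot q\cdot(S+qW),\\[3pt]
\text{the horizontal bridge and the west side of $Q$:}\quad&(N+E)\cdot q^{-2}\cdot qW.
\end{array}
$$
If $v=Y$, the snake ends at $Q$, and these expressions remain correct with $S=1$, $W=0$.
Their sum is
\[
K\,NS+K\,EW+(K+q^2)\,NW+(K-q)\,ES.\qedhere
\]
\end{proof}

\subsection{Folding}

\begin{lem}
\label{FoldLem}
One has $ES=q\,NW+q^{-1}\mu(u)$.
\end{lem}

\begin{proof}
Let $e$ be the east side of the last tile of $\G(uY)$.
A matching of $\G(uY)$ that contains $e$ must also contain the west side of this tile, which is blue,
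and the rest is any matching of $\G(u)$. Hence
\begin{equation}
\label{EastEq}
\text{the matchings of $\G(uY)$ containing $e$ have total weight $q^{-1}\mu(u)$.}
\end{equation}
For $v=Y$ this is the lemma.

Now let $v=X\alpha Y$.
Then $\G(uv)$ consists of $\G(uY)$, a horizontal bridge attached at the ends of $e$, and a tail $T$ of the same shape as $\G(v)$.
Since $\alpha$ is a palindrome, we can lay $\G(v)$ on $T$ {\it after a half-turn}, each graph keeping its own weights.
The south-west corner of $\G(v)$ lands on the north-east corner $z$ of $\G(uv)$.

The products $NW$ and $ES$ count the pairs $(\mm,\nn)$ of matchings of $\G(uv)$ and $\G(v)$ that use different edges at $z$.
The horizontal edge belongs to $\mm$ in a pair of type $NW$, and to $\nn$ in a pair of type $ES$.
When $\mm$ and $\nn$ are superimposed, the vertices of $T$ have degree two and all others have degree one.
So the component of $z$ is either an alternating cycle in $T$, or an alternating path with both ends outside $T$;
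see Figure~\ref{FoldFig}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.7,
  mm/.style={line width=2pt},
  nn/.style={line width=2pt,densely dotted}]
\foreach \s in {0,7,14}{
  \begin{scope}[shift={(\s,0)}]
  \fill[gray!15] (2,0) rectangle (5,1);
  \foreach \x in {0,...,4}{\draw[gray!60] (\x,0) rectangle +(1,1);}
  \fill (5,1) circle (3.5pt);
  \node[above right] at (5,1) {$z$};
  \end{scope}}
\draw[mm] (4,1)--(5,1) (4,0)--(5,0) (3,0)--(3,1);
\draw[nn] (5,0)--(5,1) (3,0)--(4,0) (3,1)--(4,1);
\node at (2.5,-0.7) {cycle, type $NW$};
\node at (6,0.5) {$\longleftrightarrow$};
\begin{scope}[shift={(7,0)}]
\draw[nn] (4,1)--(5,1) (4,0)--(5,0) (3,0)--(3,1);
\draw[mm] (5,0)--(5,1) (3,0)--(4,0) (3,1)--(4,1);
\node at (2.5,-0.7) {cycle, type $ES$};
\end{scope}
\begin{scope}[shift={(14,0)}]
\draw[mm] (1,0)--(2,0) (1,1)--(2,1) (3,0)--(4,0) (3,1)--(4,1) (5,0)--(5,1);
\draw[nn] (2,0)--(3,0) (2,1)--(3,1) (4,0)--(5,0) (4,1)--(5,1);
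\node at (0.75,0.5) {$e$};
\node at (2.5,-0.7) {path};
\end{scope}
\end{tikzpicture}
\caption{The component of $z$ for $u=X$, $v=XXY$.
The tail $T$ is shaded, edges of $\mm$ are solid, and edges of $\nn$ are dotted.}
\label{FoldFig}
\end{figure}

{\it Cycles.}
Exchange the edges of $\mm$ and $\nn$ along the cycle.
This is an involution, and it interchanges the types $NW$ and $ES$.
The cycle encloses some number $k$ of boxes, including the first box of $\G(v)$ but not that of $\G(uv)$.
Start from type $NW$ and apply Lemma~\ref{CycleLem} in each of the two graphs.
The matching $\mm$ trades a red half for a blue one, so its weight is multiplied by $q^{-k}$.
The matching $\nn$ trades a blue half for a red one, so its weight is multiplied by $q^{k+1}$.
The weight of the pair is therefore multiplied by~$q$.

{\it Paths.}
The path can leave $T$ only through the bridge, so it begins and ends with the two bridge edges, and these belong to $\mm$.
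Together with $e$ it forms a cycle $C$ through $z$.
This cycle must be the boundary of the run of all boxes after $e$, and so it visits every vertex of $T$.
The lower bridge edge is blue, hence $\mm$ contains the blue half of $C$.
By Lemma~\ref{CycleLem}(i), the pair is of type $ES$, and $\nn$ is the red half of the boundary of $\G(v)$.
If $T$ has $n$ tiles, these two halves have weights $q^{-n}$ and $q^{n}$, which cancel.
The rest of $\mm$, with the edge $e$ of weight $1$ added, is an arbitrary matching of $\G(uY)$ containing $e$.
By~\eqref{EastEq}, the pairs that give a path have total weight $q^{-1}\mu(u)$.

In particular, every pair of type $NW$ gives a cycle.
So the cycles contribute $q\,NW$ to $ES$, and the paths contribute $q^{-1}\mu(u)$.
\end{proof}

\subsection{End of the proof}

Clearly $\mu^{0/1}=\mu^{1/0}=1$ and $\mu^{1/1}=q+q^{-1}$.
Let $t<t'$ be neighbours with mediant $r$, and put $u=w_t$, $v=w_{t'}$.
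By (c), we have $w_r=uv$ and $w_{r\oplus t'}=uvv$.
By (a), Proposition~\ref{MainProp} applies, and it says that $\mu$ satisfies~\eqref{RecR}.

By (b), reflection in the line $y=x$ takes $\G_t$ to $\G_{1/t}$.
It interchanges red and blue, so $\mu^{1/t}(q)=\mu^t(q^{-1})$ for every $t$.
Write~\eqref{RecR} for $\mu$ and the neighbours $1/t'<1/t$, and replace $q$ by $q^{-1}$.
Since $K$ is unchanged, the result is~\eqref{RecL}.

Thus $\mu^t(q)$ has the initial values and the recurrences that define $m^t_q$,
and Theorem~\ref{MainThm} follows.\qed

\begin{ex}
In both figures $u=X$ and $v=XXY$. Here
$$
\begin{array}{ll}
N=q^3+q^2+q+1+q^{-1},&S=q^2+q,\\[3pt]
E=q^2+q+2+q^{-1}+2q^{-2}+q^{-3},\qquad&W=1+q^{-1}+q^{-2}.
\end{array}
$$
One finds $ES-q\,NW=q^{-1}$, and so $194_q=K\cdot13_q\cdot5_q-1$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%
\section{Further directions}\label{FurtherSec}
%%%%%%%%%%%%%%%%%%%%

Proposition~\ref{MainProp} does not require $u$ or $v$ to be a Christoffel word.
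Applied with $uv^n$ in place of $u$, it shows that the polynomials $p_n=\mu(uv^n)$ satisfy
$p_{n+2}=K\mu(v)\,p_{n+1}-p_n$ for every palindrome $\alpha$.
One may ask which other properties of the $q$-Markov numbers extend to this larger family.

The recurrences~\eqref{RecR} and~\eqref{RecL} are invariant under $q\mapsto q^{-1}$,
so the theorem gives $\mu^t(q)=\mu^t(q^{-1})$.
It would be interesting to extract from the folding an explicit involution
on the matchings of $\G_t$ that inverts their weights.

\end{document}
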